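\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}

\title{Theory of Turbulence for \(d\to\infty\): Exact Indices of Gradient Operators and Loss of Infrared Stability at \(\varepsilon=3/2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infrared stability of the fixed point in the stochastic Navier--Stokes model is usually judged by one index, $\omega$, which has been calculated to five loops for $d\to\infty$. We sum the leading large-$d$ diagrams to all orders and obtain an infinite family of stability indices, associated with a viscosity that depends on the velocity gradient $A$. The trace of a product of $n$ factors $A$ and $A^T$, arranged cyclically in $2j\ge4$ blocks of equal factors, has the exact critical dimension
\begin{equation*}
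\Delta_{n,j}=n\Big(2-\frac{2\varepsilon}{3}\Big)-\frac{4j\varepsilon}{3}.
\end{equation*}
In particular, $\tr(AA^T)^2$ is a dangerous operator for $\varepsilon>3/2$. The fixed point is stable against all these perturbations of the viscosity for $\varepsilon<3/2$. For $\varepsilon>3/2$ it is linearly unstable against infinitely many of them, although $\operatorname{Re}\omega$ stays positive. At $\varepsilon=2$ we find $\omega=4/3$, while the quartic perturbation has index $-4/3$.
\end{abstract}

\section{Introduction}
In the theory of phase transitions, the limit of many field components gives the dimensions of composite operators at finite $\varepsilon$. One can then check whether a perturbation that is irrelevant for small $\varepsilon$ remains irrelevant. Turbulence theory needs such a check, because its physical value $\varepsilon=2$ is large. The natural limit is $d\to\infty$ \cite{Fourn}. Anomalous scaling disappears there in the Kraichnan model \cite{Falk}, and the same has been argued for the Navier--Stokes equation \cite{Yakhot}.

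For $d\to\infty$ the index $\omega$ was calculated to three loops in \cite{dinf}, to four loops in \cite{AK,AEK}, and to five loops in \cite{five}:
\begin{equation}\label{series}
\omega=2\varepsilon+\frac23\varepsilon^2+\frac{10}{9}\varepsilon^3+\frac{56}{27}\varepsilon^4+\frac{340}{81}\varepsilon^5+\dots
\end{equation}
A rational continuation of this series was conjectured in \cite{five}. However, $\omega$ describes only a change of the viscosity by a constant. Is the fixed point stable against other small changes of the viscous term?

The answer depends on the Galilean-invariant composite operators. The dissipation rate has dimension $4-2\varepsilon$ \cite{AVP}. The family containing its square was partly analysed in \cite{ABG}. Several classes of corrections to the Navier--Stokes equation were found to be irrelevant in \cite{ABG2}. The existence of invariant operators with negative dimensions (``dangerous'' operators) was argued in \cite{AV}. The closest earlier work is that of Runov \cite{Runov}. In the one-loop approximation he found a dangerous operator for $d=2$. For $d\to\infty$ he found that the dimensions of the powers of the dissipation rate are multiples of $4-2\varepsilon$, which supported Kolmogorov scaling in this limit.

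In this paper we treat the invariants of the velocity gradient for $d\to\infty$ in all orders of perturbation theory. The summation of (\ref{series}) is an intermediate step, and the five known coefficients test the method. The main results are the dimensions $\Delta_{n,j}$, the threshold $\varepsilon=3/2$ for infrared divergence of the mean values of these invariants, and the resulting loss of stability.

We use stochastic particle paths, as in \cite{CI}, and adapt the graph counting of random matrix theory \cite{NS,Male}. An earlier large-$d$ solution, for the potential Burgers equation, is given in \cite{BMP}.

\section{Stochastic Model and Its Perturbations}
We consider the equation
\begin{equation}\label{NS}
\partial_tv_i+(v_j\partial_j)v_i=-\partial_iP+\nu_0\partial^2v_i+f_i,\qquad\partial_iv_i=0 .
\end{equation}
The Gaussian force has the correlator $\delta(t-t')P_{ij}(\mathbf k)D_0k^{4-d-2\varepsilon}$ for $m<k<\Lambda$, where $P_{ij}=\delta_{ij}-k_ik_j/k^2$. As in \cite{dinf,AK}, the quantity $D=D_0S_d/(2\pi)^d$ is kept fixed as $d\to\infty$; here $S_d$ is the area of the unit sphere. The force will enter only through the function
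\begin{equation}\label{F}
F(\rho)=D\int_m^\Lambda dk\,k^{3-2\varepsilon}e^{-k^2\rho/2}.
\end{equation}
We take $0<\varepsilon<2$. By $\varepsilon=2$ we mean pumping in the band $m<k<2m$ with fixed $F(0)$.

Let $A_{ij}=\partial_jv_i$. A \emph{word} $W$ is a product of $n$ letters $A$ and $A^T$. It has $2j$ blocks if, up to a cyclic shift,
\begin{equation}\label{word}
W=A^{p_1}(A^T)^{p_2}\cdots A^{p_{2j-1}}(A^T)^{p_{2j}},\qquad p_i\ge1 .
\end{equation}
Let $O$ be a polynomial in the normalized traces $d^{-1}\tr W$. We study the response of the model to the term
\begin{equation}\label{pert}
\lambda\,\partial_j\big[O\,(\partial_jv_i+\partial_iv_j)\big]
\end{equation}
added to the right-hand side of (\ref{NS}). This term is local, Galilean invariant and conserves momentum. The case $O=1$ defines the usual index $\omega$.

\section{Renormalization Scheme. Critical Dimensions}
We recall the standard consequences of renormalizability \cite{UFN}. The fields are not renormalized, $\nu_0=\nu Z_\nu$, and the charge is $u=D\mu^{-2\varepsilon}/\nu^3$. In the scheme of \cite{AK}, $\nu$ equals the effective viscosity at zero momentum and frequency for $m=\mu$. At the fixed point $\gamma_\nu=2\varepsilon/3$, so frequency has the critical dimension $z$. We write
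\begin{equation}
z=2-\frac{2\varepsilon}{3},\qquad \alpha=\frac2z=\frac{3}{3-\varepsilon},\qquad T_m=m^{-z}.
\end{equation}
The value $\varepsilon=3/2$ corresponds to $\alpha=2$. For $m=0$, an ultraviolet (UV) finite function of a time $\tau$ approaches a power law with relative correction $\tau^{-\omega/z}$.

A composite operator is a sum of operators with definite critical dimensions. A component of dimension $\Delta$ can be detected in two ways. First, it contributes a term $m^{\Delta}$ to the mean value. Second, we may add to the force the impulse
\begin{equation}\label{probe}
\delta f_i=C_{ij}x_j\,\delta(t+T)
\end{equation}
with a nilpotent matrix $C$. The response at $t=0$ generates the Green functions of the operator with response fields, to first order in each of their momenta. The matrix $C$ has dimension $z$, so for $m=0$ and large $T$ the component contributes
\begin{equation}\label{scal}
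T^{-\Delta/z}\,\Phi(TC).
\end{equation}
By the dimension of a word with $2j$ blocks we mean that of the leading component seen in the single traces of $C$, $C^T$ with $2j$ blocks, after shorter words have been subtracted. Other operators that mix with the word keep their own dimensions.

As in \cite{dinf,AK,five}, the limit $d\to\infty$ is taken in each diagram. We then sum the diagrams at fixed $m$ and $\Lambda$, and only afterwards let $m\to0$. All our statements refer to this order of limits.

\section{Large $d$ Asymptotics}\label{count}
For the response function, scalar products of different loop momenta can be dropped \cite{dinf}. This rule fails for traces. Even in the Gaussian approximation, $\tr(AA^T)^2$ contains a leading term $d^2(\mathbf k\cdot\mathbf q)^2\sim d$. A finer counting is needed.

Iteration of (\ref{NS}) expresses $v$ through products of force modes $\mathbf e_a\exp(i\mathbf k_a\cdot\mathbf x)$, which we call \emph{nodes}. Two fields with amplitudes $\mathbf w_{1,2}$ and momenta $\mathbf K_{1,2}$ produce the source
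\[
-i(\mathbf w_1\cdot\mathbf K_2)\,\big[\mathbf w_2-\mathbf K(\mathbf K\cdot\mathbf w_2)/K^2\big],\qquad \mathbf K=\mathbf K_1+\mathbf K_2 .
\]
The second term is the pressure. Expand all numerators in the momenta of the nodes, and draw an arrow $a\to b$ for each factor $\mathbf e_a\cdot\mathbf k_b$. Without pressure, the arrows form a tree directed to a root $r$, and $\mathbf e_r$ carries the vector index of $v$. The innermost pressure term gives the root of a subtree an arrow into that same subtree. Hence every term with pressure contains a directed cycle of arrows.

Averaging joins the nodes into $N$ pairs with opposite momenta. For the moment keep only $\delta_{ij}$ in the force correlator. Expand the time exponentials and the denominators in the scalar products of momenta of different pairs. Each resulting monomial defines a graph $\mathcal G$. Its $2N$ vertices are the vectors $\mathbf e_a,\mathbf k_a$ of the pairs, and its edges are the scalar products.

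Up to a factor $1+O(1/d)$, we may average the monomial over Gaussian vectors $\mathbf e_a$ and $\mathbf k_a$ with component variances $1$ and $k_a^2/d$. Wick's theorem splits the edges of $\mathcal G$ into closed trails. A splitting with lengths $\ell_i$ has the order $d^N\prod_id^{1-\ell_i}$. A trail visits at most $\ell_i$ vertices, so
\begin{equation}\label{trail}
\sum_i(\ell_i-1)\ge2N-c,
\end{equation}
where $c$ is the number of components of $\mathcal G$. Equality requires the trails to be simple cycles glued in a tree-like way. In particular, no cycle of $\mathcal G$ can then have a chord, that is, another path between two of its vertices.

Define a second graph $\mathcal H$. Its vertices are the components of $\mathcal G$. Each pair $a$ is an edge directed from the component of $\mathbf k_a$ to that of $\mathbf e_a$. By (\ref{trail}), the order of the monomial is at most
\begin{equation}\label{order}
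d^{\,c-N}=d^{\,b_0-b_1},
\end{equation}
where $b_0$ and $b_1$ are the numbers of components and of independent cycles of $\mathcal H$. For a single trace, or a scalar product of two velocities, $\mathcal H$ is connected. The leading order is therefore $d$, and it requires $\mathcal H$ to be a tree. This has four consequences.

\begin{enumerate}
\item \emph{Mean values factorize.} A product of $p$ traces reaches the order $d^p$ only if $b_0=p$. No pair is then shared by two traces.

\item \emph{The pressure and the projectors drop out.} An arrow $a\to b$ identifies the head of the edge $a$ with the tail of the edge $b$. A directed cycle of arrows would give a closed directed walk in $\mathcal H$, which a tree does not have. The term $k_ik_j/k^2$ of the force correlator replaces $\mathbf e_a$ by $\mathbf k_a/k_a$. This contracts an edge of $\mathcal H$ and removes a factor $d$, so it is also subleading.

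\item \emph{The backbone is paired without crossings.} In each letter of $\tr W$ the derivative selects one node. Call the path of arrows from this node to the root a \emph{chain}, and the union of the chains the \emph{backbone}. The index contractions join the chains into a closed walk in $\mathcal H$. The letters $A$ and $A^T$ traverse edges in opposite directions. A closed walk in a tree crosses each edge equally often in both directions, and a pair has only two nodes. Thus each backbone node of a letter $A$ is paired with a backbone node of a letter $A^T$. The walk is the contour of a subtree, so the pairing is non-crossing. The scalar products of the backbone form one cycle at each vertex of this subtree. Their average is $d\prod_ak_a^2$, with the product taken over the backbone pairs.

\item \emph{Side branches see orthogonal momenta.} From any other node, arrows lead to the backbone. Hence every other edge of $\mathcal H$ points towards the backbone subtree. A vertex outside this subtree has one outgoing edge and so contains one momentum. A vertex inside it contains only backbone momenta, and a further link between two of them would be a chord. Therefore all products of different momenta vanish in the time exponentials, and the two nodes of a side pair point to one and the same pair.
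\end{enumerate}
For a scalar product of two velocities the backbone subtree is a single vertex. This vertex contains no momentum, so the two roots are paired with each other. All remaining nodes obey rule 4.

\section{Summation of the Side Branches}
The terms without pressure are generated by the Feynman--Kac formula
\begin{equation}\label{FK}
v(x,0)=\mathbb E\int_0^\infty d\sigma\,f(X_\sigma,-\sigma),\qquad
X_\sigma=x+\sqrt{2\nu_0}\,w_\sigma-\int_0^\sigma ds\,v(X_s,-s),
\end{equation}
where $\mathbb E$ averages over the Brownian motion $w$. In the iteration, $v(X_s,-s)$ is given by the same formula on a new path, which leaves $X$ at the time $s$ and has independent noise afterwards.

A pair of nodes on paths $X,X'$ carries the factor $\exp[i\mathbf k\cdot(X_\sigma-X'_\sigma)]$. Expansion in the drift produces the side nodes that point to this pair. By rule 4 they are paired among themselves, and the Brownian average factorizes over the pairs. The sum over their pairings is thus the Wick expansion of $\exp(-k^2\rho/2)$. The common part of the two paths cancels, so $\rho$ depends only on the time $\tau$ since they split. Integration over $k$ gives $F(\rho(\tau))$. Put
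\[
G(s)=\int_s^\infty d\sigma\,F(\rho(\sigma)).
\]
Two drift velocities on the same path, at times $s<s'$, are represented by paths that split at $s$. Their contraction is $G(s'-s)$. For velocities on different paths the splitting time is $0$, and the contraction is $G(\max(s,s'))$. Consequently
\[
\rho(\tau)=4\nu_0\tau+2\int_0^\tau\!\!\int_0^\tau ds\,ds'\,\big[G(|s-s'|)-G(\max(s,s'))\big].
\]
Two differentiations give
\begin{equation}\label{ode}
\rho''=4\tau F(\rho),\qquad\rho(0)=0,\qquad\rho'(0)=4\nu_0 .
\end{equation}

The same summation applies to the trace of the response function, where the test force is the root. The response function equals
\begin{equation}\label{resp}
\exp\Big\{-p^2\Big[\nu_0\tau+\int_0^\tau ds\,(\tau-s)G(s)\Big]\Big\}.
\end{equation}
The third time derivative of its logarithm is $p^2F(\rho(\tau))$, so $\rho$ is UV finite. The effective viscosity is $\nu_0+\int_0^\infty G\,ds=\rho'(\infty)/4$.

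\subsection{Asymptotics of the Solution}
We shall need the functions
\begin{equation}\label{defs}
y(\tau)=\frac{\rho'(\tau)}{4\nu_0},\qquad q(\tau)=\frac{F(\rho(\tau))}{2\nu_0},\qquad\chi(\tau)=-2F'(\rho(\tau)).
\end{equation}
By (\ref{ode}) they satisfy
\begin{equation}\label{yq}
y'=2\tau q,\qquad q'=-\chi y,\qquad y(0)=1,\qquad q(\infty)=0 .
\end{equation}
Below, $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $m$. From (\ref{F}),
\[
F\lesssim(1+\rho)^{\varepsilon-2}e^{-m^2\rho/4},\qquad|F'|\lesssim(1+\rho)^{\varepsilon-3}e^{-m^2\rho/4},
\]
and $F\asymp(1+\rho)^{\varepsilon-2}$ for $\rho\lesssim m^{-2}$.

Since $F(\rho(\tau))$ decreases, (\ref{ode}) gives $\rho'\ge2\tau^2F(\rho)$. Integration yields $1+\rho\gtrsim(1+\tau)^\alpha$ for $\tau\le T_m$. Then $F\lesssim(1+\tau)^{\alpha-3}$, and (\ref{ode}) gives the opposite bound $1+\rho\lesssim(1+\tau)^\alpha$. For $\tau>T_m$, convexity gives $m^2\rho\gtrsim\tau/T_m$. Thus
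\begin{equation}\label{est}
y\asymp\min(1+\tau,T_m)^{\alpha-1},\qquad\chi\lesssim(1+\tau)^{-3},\qquad q\asymp(1+\tau)^{\alpha-3}.
\end{equation}
The last estimate holds for $\tau\le T_m$; at later times $q$ decays exponentially in $\tau/T_m$.

In the range $1\ll\tau\ll T_m$ we have $F\propto\rho^{\varepsilon-2}$. With a suitable constant $\rho_*$, the substitution $\rho=\rho_*\tau^\alpha h(\ln\tau)$ gives
\[
\ddot h+(2\alpha-1)\dot h+\alpha(\alpha-1)(h-h^{\varepsilon-2})=0 .
\]
This is damped motion in a potential with a single critical point, $h=1$. We have shown that $h$ stays away from $0$ and $\infty$, so $h\to1$. Linearization with $h-1\propto\tau^{-\omega/z}$ gives $\omega^2-2(1+\varepsilon/3)\omega+4\varepsilon(1-\varepsilon/3)=0$, whose roots are
\begin{equation}\label{omega}
\omega_\pm=1+\frac\varepsilon3\pm\sqrt{1-\frac{10\varepsilon}{3}+\frac{13\varepsilon^2}{9}} .
\end{equation}
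The index $\omega$ is the root $\omega_-$, which vanishes at $\varepsilon=0$.

\section{Summation of the Backbone}
Differentiate (\ref{FK}) with respect to $x$ and iterate. The two nodes of a backbone pair belong to different letters, so their paths split at time $0$. The weight of the pair is therefore $D\int dk\,k^{5-2\varepsilon}e^{-k^2\rho(\sigma)/2}=\chi(\sigma)$. It does not depend on the branching time $s$ between successive nodes of a chain. The integral over $s$ then gives $\sigma\wedge\sigma'\equiv\min(\sigma,\sigma')$.

To generate the powers of $A$, we write $A_t=A(1+tA)^{-1}$, understood as a power series in $t$. The same notation will be used for $C$. Inside a trace we obtain
\begin{equation}\label{chain}
A_t=\sum_{l\ge1}(-1)^{l-1}\int d^l\sigma\;B(\sigma_1)\,(\sigma_1\wedge\sigma_2+t)\,B(\sigma_2)\cdots(\sigma_{l-1}\wedge\sigma_l+t)\,B(\sigma_l),
\end{equation}
where $B$ stands for the gradient of the force. The mean of a normalized trace is the sum over non-crossing pairings of $B$ with $B^T$. Each pair, or \emph{rung}, has the weight $\chi(\sigma)\delta(\sigma-\sigma')$.

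Since there are no crossings, the rungs between two given letters are consecutive in both. They form a ladder with the kernel $(\sigma\wedge\sigma')^2\chi(\sigma')$. Integration of (\ref{yq}) shows that
\begin{equation}\label{ladder}
y(\sigma)=1+\int_0^\infty d\sigma'\,(\sigma\wedge\sigma')^2\chi(\sigma')\,y(\sigma').
\end{equation}
The kernel is positive and maps $y$ to $y-1\le[1-1/y(\infty)]\,y$. Its iterations therefore converge for any $m>0$ and any coupling, and $y$ is the sum of the ladders. The ladders between two given end rungs sum to
\begin{equation}\label{R}
R(\sigma,\sigma')=y(\sigma)\,y(\sigma')\int_0^{\sigma\wedge\sigma'}\frac{2s\,ds}{y(s)^2}.
\end{equation}
Indeed, this is the Green function of $-\partial_\sigma(2\sigma)^{-1}\partial_\sigma-\chi$ with $R=0$ at $\sigma=0$ and $\sigma^{-1}\partial_\sigma R\to0$ at infinity. For $\chi=0$ it reduces to $(\sigma\wedge\sigma')^2$.

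\subsection{Mean Values}\label{means}
Let $M_2=d^{-1}\langle\tr AA^T\rangle$ and $M_4=d^{-1}\langle\tr(AA^T)^2\rangle$. A ladder that starts at the junction of two letters and ends with a rung at $\sigma$ has the weight $\chi y=-q'(\sigma)$. Hence $M_2=q(0)=F(0)/2\nu_0$, in agreement with the exact energy balance.

For $M_4$, ladders can occur only at the four junctions, and no letter may be empty. We can have two opposite ladders, three ladders, or four. A letter shared by two ladders supplies the factor $-\sigma\wedge\sigma'$ between their last rungs. Writing $\sigma\wedge\sigma'=\int_0^\infty ds\,\theta(\sigma-s)\theta(\sigma'-s)$, we obtain
\begin{equation}\label{M4}
M_4=2M_2^2+4\int d^2s\;q(s_1)\,q(s_1\vee s_2)\,q(s_2)+\int d^4s\prod_{i=1}^4q(s_i\vee s_{i+1}),
\end{equation}
where $\vee$ denotes the maximum and $s_5=s_1$.

\emph{The case $\alpha>2$.} By (\ref{est}), the region $T_m/2<s_i<T_m$ contributes $\gtrsim T_m^{4(\alpha-2)}$ to the last term. On the other hand, $q$ decreases, so $q(s\vee s')\le\sqrt{q(s)q(s')}$. The last term is therefore at most $(\int q)^4\asymp T_m^{4(\alpha-2)}$, and the middle term is at most $4q(0)(\int q)^2$. Thus
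\begin{equation}\label{M4as}
M_4\asymp m^{8-16\varepsilon/3},\qquad 3/2<\varepsilon\le2 .
\end{equation}
At $\varepsilon=3/2$ each octave of $s$ below $T_m$ contributes an amount bounded from below, so $M_4\gtrsim\ln(1/m)$.

\emph{The case $\alpha<2$.} We show that the mean of every normalized trace stays bounded as $m\to0$. By (\ref{est}), $y(\sigma)/y(s)\lesssim(\sigma/s)^{\alpha-1}$ for $s\le\sigma$. Therefore
\begin{equation}\label{edges}
R(\sigma,\sigma')\lesssim\sigma\sigma'\,e^{-(2-\alpha)|\ln(\sigma/\sigma')|},\qquad
\sigma\wedge\sigma'=\sqrt{\sigma\sigma'}\,e^{-|\ln(\sigma/\sigma')|/2}.
\end{equation}
Replace each ladder of two or more rungs by its end rungs joined by $R$. There is at most one ladder for each pair of letters, so a word gives finitely many skeleton graphs. Their vertices are rungs, and their edges are $R$ or $\sigma\wedge\sigma'$.

A rung has four sides, two in each chain. Suppose $\kappa$ of them are ends of chains. Each of the other sides receives a factor $\sqrt\sigma$ from (\ref{edges}). In the variable $\ln\sigma$ the vertex then has the weight $\chi(\sigma)\sigma^{3-\kappa/2}$. By (\ref{est}) this weight is bounded, and for $\kappa\ge1$ it is integrable. Every component of the skeleton contains the end of a chain. Choose a spanning tree rooted there, bound the remaining exponentials by $1$, and integrate from the leaves to the root. All integrals converge uniformly in $m$, which proves the claim.

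\subsection{Response to a Uniform Gradient}
By isotropy, the response of a trace to the impulse (\ref{probe}) is a sum of products of traces in $C$ and $C^T$. Consider one such trace, with $L$ letters and $2j\ge4$ blocks. To isolate its coefficient, take $C=\sum_iC_i$ and keep the part linear in each $C_i$. Choose $C_i$ so that the $i$-th letter equals $\mathbf u_i\otimes\mathbf u_{i+1}$, with orthonormal $\mathbf u_i$ and $\mathbf u_{L+1}=\mathbf u_1$. This $C$ is nilpotent, and the mean flow at $t=0$ is $C_Tx$, with no mean pressure gradient.

In the counting of Section~\ref{count}, each $C_i$ is an unpaired node, which we call a \emph{probe}. The vectors $\mathbf u_i$ are $L$ new vertices of $\mathcal G$, and the probes are $L$ new edges of $\mathcal H$. A trail from $\mathbf u_i$ back to itself again has the order $d^{1-\ell}$, so the bound $d^{\,b_0-b_1}$ still holds. The probe edges form a cycle. The leading order is therefore $d^0$, and it requires this cycle to be the only one. The cycle is not directed, so the pressure drops out again.

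The backbone walk uses each probe at most once. Being closed, it uses either all probes or none. Suppose it uses none. It then lies in a tree attached to one vertex of the cycle. The cycle has $j\ge2$ sinks, and from a sink other than that vertex no directed path leads to the backbone. This contradicts the structure of the arrows. Hence all probes lie on the backbone. Between successive probes the walk explores a tree, so no rung separates the probes. Rule 4 is unchanged.

We may thus replace $B(\sigma)$ in (\ref{chain}) by $B(\sigma)+C\delta(\sigma-T)$ and pair only those $B$, $B^T$ that lie between the same two probes. If the operator also has $2j$ blocks, each of them must contain a probe, and ladders can occur only at the junctions. Marking by the subscript $2j$ the single traces with $2j$ blocks, we find
\begin{equation}\label{master}
\big\langle\tr A_{t_1}A_{t_2}^T\cdots A^T_{t_{2j}}\big\rangle_{2j}
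=\prod_{i=1}^{2j}y(t_i,t_{i+1};T)\;\tr C_{T+t_1}C^T_{T+t_2}\cdots C^T_{T+t_{2j}},
\end{equation}
where $t_{2j+1}=t_1$ and
\begin{equation}\label{ytt}
y(t,t';\sigma)=1+\int_0^\infty d\sigma'\,(\sigma\wedge\sigma'+t)(\sigma\wedge\sigma'+t')\,\chi(\sigma')\,y(t,t';\sigma').
\end{equation}

For the alternating words we set all $t_i=0$:
\begin{equation}\label{alt}
\big\langle\tr(AA^T)^j\big\rangle_{2j}=y(T)^{2j}\,\tr(C_TC_T^T)^j .
\end{equation}
In the scaling range $y\propto T^{\alpha-1}$. Comparison with (\ref{scal}) gives $\Delta=2jz(2-\alpha)=j(4-8\varepsilon/3)$ for all $0<\varepsilon\le2$.

For a steady shear ($C^2=0$, $T\to\infty$) and $m=\mu$, the factor in (\ref{alt}) is exactly $Z_\nu^{-2j}$. This can be checked at one loop without particle paths. In the shear, a mode excited a time $t$ ago has the gradient $(1-tC)B(1-tC)e^{-\nu_0k^2t}$. Each of the $2j$ junctions therefore receives the relative correction
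\[
D\int dk\,k^{5-2\varepsilon}\int_0^\infty dt\,t^2e^{-2\nu_0k^2t}=\frac{u}{8\varepsilon}+O(u^2)\qquad(\Lambda=\infty).
\]
This is the one-loop term of $Z_\nu^{-1}$ \cite{dinf}.

For a general word, let $\alpha<2$ and $m=0$. By (\ref{ytt}), $y(t,t';\sigma)$ solves
\begin{equation}\label{Y}
\partial_\sigma\big[(2\sigma+s)^{-1}\partial_\sigma Y\big]+\chi Y=0,\qquad s=t+t' .
\end{equation}
At $s=0$ the solutions are $y\sim\sigma^{\alpha-1}$ and $y\int2\sigma\,d\sigma/y^2\sim\sigma^{3-\alpha}$. Variation of constants, with integration from infinity, gives a solution $Y(s;\sigma)=\sum_ks^kY_k(\sigma)$ with $Y_0=y$ and $Y_k=[c_k+o(1)]\sigma^{\alpha-1-k}$.

Each Taylor coefficient of $y(t,t';\sigma)$ is $O(y)$. Indeed, by induction it obeys (\ref{ladder}) with $1$ replaced by a bounded function, because $\int\sigma\chi y\,d\sigma<\infty$. This excludes the solution $\sigma^{3-\alpha}$. Hence $y(t,t';\sigma)=Q(t,t')Y(t+t';\sigma)$, with a power series $Q$ independent of $\sigma$ and $Q(0,0)=1$.

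Divide (\ref{master}) by $\prod_iQ(t_i,t_{i+1})$ and take the coefficient of $\prod_i(-t_i)^{p_i-1}$. The operator on the left is the trace of the word (\ref{word}) plus shorter words. Since $C_{T+t}=T^{-1}(TC)_{1+t/T}$, the right-hand side has the asymptotics
\begin{equation}\label{gen}
T^{\,2j(\alpha-1)-n}\,\Phi_W(TC).
\end{equation}
Also $C_{T+t}=(C_T)_t$, so $\Phi_W$ is a nonzero multiple of the same word in the matrix $TC_T$, plus shorter words. In particular, it does not vanish.

\section{Results}
\emph{Critical dimensions.} Comparing (\ref{gen}) with (\ref{scal}) and using $z(\alpha-1)=2\varepsilon/3$, we obtain
\begin{equation}\label{Delta}
\Delta_{n,j}=n\Big(2-\frac{2\varepsilon}{3}\Big)-\frac{4j\varepsilon}{3},\qquad j\ge2 .
\end{equation}
There are no corrections of higher order in $\varepsilon$. The derivation covers all such words for $\varepsilon<3/2$, and the alternating words for all $\varepsilon\le2$. Every operator $\tr(AA^T)^j$ with $j\ge2$ is dangerous for $\varepsilon>3/2$. For $j=2$ the dimension $8-16\varepsilon/3$ has been found twice, from the response (\ref{alt}) and from the mean value (\ref{M4as}). It lies below the dimension $8-4\varepsilon$ of the squared dissipation rate \cite{Runov}. The restriction on $j$ matters: (\ref{Delta}) does not apply to the dissipation rate itself.

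\emph{The index $\omega$.} The expansion of $\omega_-$ in (\ref{omega}) reproduces all five coefficients of (\ref{series}). The next coefficient is $2186/243$, whereas the continuation conjectured in \cite{five} gives $2168/243$. The roots $\omega_\pm$ are complex for $\varepsilon$ between $(15-6\sqrt3)/13\approx0.354$ and $(15+6\sqrt3)/13\approx1.953$. There the approach to scaling is oscillatory. Their real parts are positive for all $0<\varepsilon\le2$.

\emph{Stability indices.} By rule 1, the operator $O$ in (\ref{pert}) is replaced by its mean value. To first order in $\lambda$, the perturbation thus shifts $\nu_0$ by $\lambda\langle O\rangle$, and
\[
\delta\ln\rho(\tau)=\lambda\,\langle O\rangle\,\frac{\partial\ln\rho(\tau)}{\partial\nu_0}.
\]
The function $\partial\rho/\partial\nu_0$ is a nonzero solution of the linearized equation (\ref{ode}). In the scaling range, $\partial\ln\rho/\partial\nu_0$ is therefore a nonzero combination of $\tau^{-\omega_\pm/z}$, with a logarithm at a double root. Now let $m\to0$ at fixed $\tau/T_m$. A term $m^\Delta$ in $\langle O\rangle$ gives a relative correction $m^{\omega_\pm+\Delta}$ to $\rho$, which determines the response function (\ref{resp}). The stability indices are thus $\omega_\pm+\Delta$.

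For $\varepsilon<3/2$, Section~\ref{means} and rule 1 show that $\langle O\rangle$ is bounded. The correction then vanishes as $m\to0$ for every polynomial $O$. \emph{For $\varepsilon<3/2$ the fixed point is stable against all perturbations (\ref{pert}).}

For $\varepsilon>3/2$, take $O=[d^{-1}\tr(AA^T)^2]^p$. Then $\langle O\rangle=M_4^p$, and (\ref{M4as}) gives the indices
\begin{equation}\label{main}
\omega^{(p)}_\pm=1+\frac\varepsilon3\pm\sqrt{1-\frac{10\varepsilon}{3}+\frac{13\varepsilon^2}{9}}+p\Big(8-\frac{16\varepsilon}{3}\Big).
\end{equation}
Both real parts are negative for all sufficiently large $p$. \emph{For $\varepsilon>3/2$ the fixed point is linearly unstable against infinitely many perturbations (\ref{pert}).} In the oscillatory range $\operatorname{Re}\omega^{(1)}_\pm=9-5\varepsilon$, so the quartic perturbation becomes relevant at $\varepsilon=9/5$. At the physical point
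\begin{equation}
\omega^{(p)}_-\big|_{\varepsilon=2}=\frac43-\frac{8p}{3}.
\end{equation}

The instability also occurs if the viscosity depends only on the strain $S=(A+A^T)/2$. By (\ref{chain}), every pairing for a word of length $n$ has the sign $(-1)^n$. All words of length four therefore have nonnegative means, and $d^{-1}\langle\tr S^4\rangle\ge M_4/8$.

\section{Conclusions}
We have extended the stability analysis of the $d\to\infty$ fixed point from finitely many terms of one index to an infinite family of indices, exact in $\varepsilon$. The index $\omega$ alone indicates stability up to $\varepsilon=2$. Within the class (\ref{pert}), stability is lost at $\varepsilon=3/2$, where Galilean-invariant dangerous operators appear.

These operators also affect the unperturbed model. For a fixed unit vector $\mathbf n$, isotropy gives
\[
\langle|A\mathbf n|^4\rangle=\frac{\langle(\tr AA^T)^2\rangle+2\langle\tr(AA^T)^2\rangle}{d(d+2)} .
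\]
The variance of $\tr AA^T$ is nonnegative. The coefficient of $1/d$ in the flatness $\langle|A\mathbf n|^4\rangle/\langle|A\mathbf n|^2\rangle^2$ is therefore at least $2(M_4/M_2^2-1)$. At $\varepsilon=2$ this grows as $m^{-8/3}$, that is, as the square of the Reynolds number. Anomalous exponents of order $1/d$, as in the Kraichnan model, would produce only a logarithm. A $1/d$-expansion at the physical point must first sum these power divergences.

Our results concern the limit in which $d\to\infty$ is taken first, and they do not determine the threshold at any finite $d$. We have not treated perturbations outside the class (\ref{pert}), such as those with higher derivatives, or the nonlinear development of the instability.

\end{document}
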